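\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cohyponormal Composition Operators]{Cohyponormal Composition Operators Need Not Be Cosubnormal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B33; Secondary 47B20, 46E22}
\keywords{Composition operator, Hardy space, hyponormal operator, subnormal operator, Denjoy--Wolff point}

\begin{abstract}
We show that the adjoint of a composition operator on the Hardy space of the disk can be hyponormal without being subnormal, and that the symbol can be a quadratic polynomial. With no smoothness assumption, we prove that the symbol of a non-normal cohyponormal composition operator agrees to second order, at its Denjoy--Wolff point, with one of the linear-fractional maps of Cowen and Kriete. For each map in the interior of their family, any finite number of further Taylor coefficients can be prescribed, with a polynomial symbol and with all powers of the adjoint hyponormal. We also construct a cohyponormal composition operator whose square is not cohyponormal.
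\end{abstract}

\maketitle

\section{\textsc{Introduction}}

An analytic map $\varphi$ of the unit disk $\ID$ into itself induces a bounded operator $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2(\ID)$. This operator is normal only when $\varphi(z)=az$, but weaker forms of normality occur for more interesting symbols; see \cite[Chapter 8]{CM}. Recall that an operator $T$ is subnormal if it has a normal extension, and hyponormal if $T^*T\geq TT^*$. Subnormal operators are hyponormal. One calls $T$ cosubnormal or cohyponormal if $T^*$ has the corresponding property.

Kriete and Trutt \cite{KT} proved that the Ces\`aro operator is subnormal, and Cowen \cite{C84} derived this from the cosubnormality of a semigroup of composition operators. In 1988, Cowen and Kriete \cite{CK} began a general study of the symbols for which $C_\varphi^*$ is subnormal or hyponormal. They showed that $C_\varphi^*$ is subnormal when
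\begin{equation}\label{CKmaps}
\varphi(z)=\frac{(r+s)z+1-s}{r(1-s)z+1+rs},\qquad 0<s<1,\quad 0\leq r\leq 1.
\end{equation}
Under a regularity hypothesis at the Denjoy--Wolff point, they also showed that these maps and their conjugates by rotations give the only non-normal examples.

Their work leaves the question of whether hyponormality of $C_\varphi^*$ already forces subnormality. Cohyponormality was studied further by Dennis \cite{De} and, for weighted composition operators, by Cowen, Jung, and Ko \cite{CJK}; a non-constant symbol is known to be univalent. Basor and Retsek \cite[Theorem 5.2]{BR}, building on the norm calculations of Bourdon, Fry, Hammond, and Spofford \cite{BFHS}, proved that the two properties are equivalent for every linear-fractional symbol. To our knowledge, the question for general symbols has remained open. In this paper, we answer it in the negative. The polynomial
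\[
\varphi(z)=\frac{1+z}{2}-\frac{(1-z)^2}{200}
\]
is a counterexample.

In Section 2, we move the problem to a half-plane and express hyponormality as an inequality between kernels. In Section 3, we find the restrictions that hyponormality places on $\varphi$ at its Denjoy--Wolff point. In Section 4, we treat the quadratic example and then prove our main result:

\begin{theorem}\label{main}
{\rm (a)} Suppose that $C_\varphi^*$ is hyponormal on $H^2(\ID)$ and that $\varphi$ is not of the form $az$. Then, after conjugating $\varphi$ by a rotation,
\begin{equation}\label{jet}
\varphi(z)=1-s(1-z)-t(1-z)^2+o(|1-z|^2)
\end{equation}
as $z\to1$ non-tangentially, where $0<s<1$ and $0\leq t\leq s(1-s)/2$. If $t=0$, then $\varphi(z)=sz+1-s$.

{\rm (b)} Let $0<s<1$, $0<t<s(1-s)/2$, $n\geq3$, and $c_3,\ldots,c_n\in\IC$. There is a polynomial self-map $\varphi$ of $\ID$ with
\[
\varphi(z)=1-s(1-z)-t(1-z)^2-\sum_{k=3}^n c_k(1-z)^k+O(|1-z|^{n+1})
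\]
such that every power of $C_\varphi^*$ is hyponormal but $C_\varphi^*$ is not subnormal.
\end{theorem}

The map (\ref{CKmaps}) has $t=s(1-s)r/(1+r)$, so the pairs $(s,t)$ in (a) are exactly those of the Cowen--Kriete maps. We do not obtain a list of all cohyponormal symbols, and (b) shows that such a list would involve infinitely many free parameters.

In Section 5, we show that the remaining value $t=s(1-s)/2$ also admits a counterexample. That construction yields a cohyponormal composition operator whose square is not cohyponormal, both on $H^2(\ID)$ and on the Bergman spaces with integer weights.

\section{\textsc{Kernels on the Half-Plane}}

We first fix notation and collect the kernel inequalities that we will need.

\subsection{Positive Kernels}

The letters $\xi,\xi_1,\xi_2$ always denote finitely supported complex measures. For a function $f$, we write $\xi(f)=\int f\,d\xi$, and $f\xi$ is the measure with density $f$ with respect to $\xi$. For a kernel $A(z,w)$, we set
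\[
A[\xi_1,\xi_2]=\iint A(z,w)\,d\xi_1(z)\,d\overline{\xi_2}(w),\qquad A[\xi]=A[\xi,\xi].
\]
The kernel is positive, written $A\succeq0$, if $A[\xi]\geq0$ for all $\xi$. Let $f\otimes f$ denote the kernel $f(z)\overline{f(w)}$. We use two standard facts \cite{Ar}. Pointwise products of positive kernels are positive, and $f\otimes f\preceq\|f\|^2A$ for each $f$ in the Hilbert space with reproducing kernel $A$.

\subsection{Hardy Space of the Half-Plane}

Let $\IH=\{z:\RE z>0\}$. The space $H^2(\IH)$, with norm $\|F\|_2^2=\sup_{x>0}\frac1{2\pi}\int|F(x+iy)|^2dy$, has reproducing kernel $\kappa(z,w)=(z+\overline w)^{-1}$. In particular, $\|(z+1)^{-1}\|_2^2=1/2$. For $F\in H^2(\IH)$ and $m\in H^\infty(\IH)$,
\begin{equation}\label{basic}
|\xi(F)|\leq\|F\|_2\,\kappa[\xi]^{1/2},\qquad \kappa[m\xi]\leq\|m\|_\infty^2\,\kappa[\xi].
\end{equation}
The first part of the next lemma is the argument used by Elliott and Jury \cite{EJ} to compute norms of composition operators on $H^2(\IH)$.

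\begin{lemma}\label{separation}
Let $\lambda>0$. For $j=1,2$, let $G_j$ be analytic on $\IH$ with $\RE(G_j(z)-z)\geq\delta_j\geq0$. Put
\[
\kappa_j(z,w)=\kappa(G_j(z),G_j(w)),\qquad Y(z,w)=\frac1{\lambda^{-1}G_1(z)+\lambda\overline{G_2(w)}}.
\]
Then the following hold.
\begin{enumerate}
\item[(i)] $\kappa-\kappa_j\succeq2\delta_j\,\kappa\kappa_j\succeq0$.
\item[(ii)] The number $\kappa_1[\xi_1]+\kappa_2[\xi_2]+2\RE Y[\xi_1,\xi_2]$ is the squared norm of the functional
\[
F\mapsto\lambda^{-1/2}\xi_1\big(F(G_1/\lambda)\big)+\lambda^{1/2}\xi_2\big(F(\lambda G_2)\big)
\]
on $H^2(\IH)$.
\item[(iii)] $|Y[\xi_1,\xi_2]|^2\leq\kappa_1[\xi_1]\kappa_2[\xi_2]\leq\kappa[\xi_1]\kappa[\xi_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta(z)=G_j(z)-z-\delta_j$. Since $\RE\beta\geq0$, the Pick kernel $(\beta(z)+\overline{\beta(w)})\kappa(z,w)$ is positive. Its product with $\kappa_j$ is $\kappa-\kappa_j-2\delta_j\kappa\kappa_j$, which proves (i). Part (ii) follows from the reproducing property and the homogeneity of $\kappa$. The form in (ii) is therefore non-negative, and (iii) follows from the Schwarz inequality and (i).
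\end{proof}

\subsection{Moving $H^2(\ID)$ to the Half-Plane}

The map $z\mapsto(1+z)/(1-z)$ identifies $H^2(\ID)$, up to a constant factor in the norm, with the space of functions on $\IH$ that has reproducing kernel
\[
K(z,w)=K_w(z)=\frac{(z+1)(\overline w+1)}{z+\overline w}.
\]
We use this formula whenever $z+\overline w\neq0$. Let $\Phi$ be the self-map of $\IH$ corresponding to $\varphi$. The operator $C_\Phi$ will always act on the space with kernel $K$. It is unitarily equivalent to $C_\varphi$, and $C_\Phi^*K_w=K_{\Phi(w)}$. If $z\in\ID$ corresponds to $w\in\IH$, then
\begin{equation}\label{cayley}
1-z=\frac2{w+1},\qquad 1-\varphi(z)=\frac2{\Phi(w)+1}.
\end{equation}
The maps (\ref{CKmaps}) become $\Phi(w)=\lambda w+(\lambda-1)p$, with $\lambda=1/s$ and $p=(1-r)/(1+r)$.

For every real $\alpha$, the kernel splits as
\begin{equation}\label{split}
K(z,w)=1-\alpha+\frac{(z+\alpha)(\overline w+\alpha)+1-\alpha^2}{z+\overline w}.
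\end{equation}
If $z=z_0+h$ and $w=w_0+k$, then rearranging the numerator gives
\begin{align}\label{split2}
K(z,w)={}&1-\alpha+\frac{(z_0+\alpha)(\overline{w_0}+\alpha)+1-\alpha^2}{z+\overline w}\notag\\
&+h+\overline k-\frac{h(z-\alpha)+\overline{k(w-\alpha)}+h\overline k}{z+\overline w}.
\end{align}

\subsection{A Test for Hyponormality}

By Douglas's theorem \cite{Do}, $T^*$ is hyponormal if and only if $T^*=TR$ for some contraction $R$. Such factorizations have been used for linear-fractional symbols in \cite{C88,BT}. We need the following form.

\begin{lemma}\label{test}
Let $\Phi:\IH\to\IH$ and $\Sigma:\IH\to\IC$ be analytic, with $\Sigma(\Phi(z))=z$ and $\Sigma(z)+\overline{\Phi(w)}\neq0$ for all $z,w\in\IH$. Put $X(z,w)=K(\Sigma(z),\Phi(w))$. Then $C_\Phi^*$ is hyponormal if and only if
\begin{equation}\label{CS}
|X[\xi_1,\xi_2]|^2\leq K[\xi_1]K[\xi_2]
\end{equation}
for all $\xi_1,\xi_2$. Equivalently,
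\begin{equation}\label{Q}
Q:=K[\xi_1]+K[\xi_2]+2\RE X[\xi_1,\xi_2]\geq0
\end{equation}
for all $\xi_1,\xi_2$.
\end{lemma}

\begin{proof}
Both inequalities say that there is a contraction $R$ with $(RK_w)(z)=X(z,w)$. For such an $R$, we have $C_\Phi RK_w=K_{\Phi(w)}$, so $C_\Phi^*=C_\Phi R$. Conversely, if $C_\Phi^*=C_\Phi R$, then $RK_w$ and $X(\cdot,w)$ agree on the open set $\Phi(\IH)$, and hence on $\IH$.
\end{proof}

Inverse functions will come from the following observation.

\begin{lemma}\label{rouche}
Let $f$ be analytic on $\{\RE u>c\}$ with $\sup|f|<r$. If $\RE\zeta>c+r$, then $u+f(u)=\zeta$ has exactly one solution in this half-plane, and the solution is analytic in $\zeta$.
\end{lemma}

\begin{proof}
Every solution lies in the disk $|u-\zeta|<r$. By Rouch\'e's theorem, this disk contains exactly one solution, counted with multiplicity. The inverse function theorem gives analyticity.
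\end{proof}

\section{\textsc{Restrictions at the Denjoy--Wolff Point}}

If $\varphi$ has no fixed point in $\ID$, then its Denjoy--Wolff point lies on the unit circle, and its angular derivative $s$ there satisfies $0<s\leq1$. We will use Cowen's formula for the spectral radius.

\begin{theorem}\label{radius}{\rm \cite{C83}, \cite[Theorem 3.9]{CM}}
If $\varphi$ has no fixed point in $\ID$, then the spectral radius of $C_\varphi$ on $H^2(\ID)$ is $s^{-1/2}$.
\end{theorem}

The next lemma is due to Cowen and Kriete \cite{CK}. We include its short proof.

\begin{lemma}\label{hyperbolic}
Suppose that $C_\varphi^*$ is hyponormal and that $\varphi$ is not of the form $az$. Then $\varphi$ has no fixed point in $\ID$, $s<1$, and $\|C_\varphi\|^2=1/s$.
\end{lemma}

\begin{proof}
If $T$ is hyponormal and $Tf=\mu f$, then $T^*f=\overline\mu f$. Suppose $\varphi(b)=b\in\ID$. Then $(1-\overline bz)^{-1}$ is fixed by $C_\varphi^*$, and hence by $C_\varphi$, so $b=0$ or $\varphi$ is the identity. In either case $\varphi(0)=0$. Thus $C_\varphi^*z=\overline{\varphi'(0)}z$, and $\varphi=C_\varphi z=\varphi'(0)z$, contrary to assumption.

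The norm of a hyponormal operator equals its spectral radius. By Theorem \ref{radius}, $1/s=\|C_\varphi\|^2\geq\|C_\varphi^*1\|^2=(1-|\varphi(0)|^2)^{-1}>1$.
\end{proof}

We now show that this value of the norm produces a second-order expansion.

\begin{proposition}\label{second}
Suppose that $\varphi$ has Denjoy--Wolff point $1$, that $s=\varphi'(1)<1$, and that $\|C_\varphi\|^2=1/s$. Then {\rm(\ref{jet})} holds with $0\leq t\leq s(1-s)/2$. If $t=0$, then $\varphi(z)=sz+1-s$.
\end{proposition}

\begin{proof}
Let $\lambda=1/s$ and $e(w)=\lambda(w+1)-(\Phi(w)+1)$. Julia's lemma gives $\RE\Phi(w)\geq\lambda\RE w$, so $\RE e\leq\lambda-1$. Since $\|C_\Phi^*\|^2=\lambda$, the kernel
\[
L(z,w)=\lambda K(z,w)-K(\Phi(z),\Phi(w))
\]
is positive. Let $\mathcal H$ be its Hilbert space. Since $K(w,w)\geq\frac12\RE w+1$, we have, for real $x>0$,
\[
L(x,x)\leq\lambda\Big(\frac x2+1+\frac1{2x}\Big)-\Big(\frac{\lambda x}2+1\Big)=\lambda-1+\frac\lambda{2x}.
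\]
Thus the functions $L(\cdot,x)$ stay bounded in $\mathcal H$ as $x\to+\infty$. They converge pointwise to $e$, because $K(z,w)\to z+1$ as $w\to\infty$. Hence $e\in\mathcal H$ and $L(\cdot,x)\to e$ weakly. It follows that
\[
e(x)=\langle e,L(\cdot,x)\rangle_{\mathcal H}\longrightarrow\|e\|_{\mathcal H}^2,
\]
and so $\|e\|_{\mathcal H}^2\leq\lambda-1$. Lindel\"of's theorem, applied to the bounded function $1/(\lambda-e)$, shows that this limit is attained non-tangentially. By (\ref{cayley}),
\[
1-\varphi(z)=\frac{s(1-z)}{1-\frac12s(1-z)e(w)}.
\]
This gives (\ref{jet}) with $t=s^2\|e\|_{\mathcal H}^2/2\leq s(1-s)/2$. If $t=0$, then $e=0$.
\end{proof}

To rule out subnormality in our examples, we need the rigidity theorem of Cowen and Kriete \cite{CK} for symbols analytic at the Denjoy--Wolff point. We prove the case that we use.

\begin{lemma}\label{rigid}
Let $\Phi$ be a self-map of $\IH$ that extends meromorphically to $\infty$, with $\Phi(w)=\lambda w+(\lambda-1)p+O(1/w)$, where $\lambda>1$ and $0<p<1$. If $C_\Phi^*$ is subnormal, then $\Phi(w)=\lambda w+(\lambda-1)p$.
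\end{lemma}

\begin{proof}
By Koenigs's theorem, there is a function $\theta(u)=u-p+\sum_{k\geq1}b_ku^{-k}$, defined for large $|u|$, with $\Phi(\theta(u))=\theta(\lambda u)$. For all sufficiently large real $u,v$, we have an absolutely convergent Laurent expansion
\[
K(\theta(u/r),\theta(v/r))=\sum_{j\geq-1}r^jA_j(u,v),\qquad0<r\leq1.
\]
If $\xi$ is supported on such points and $f=\int K_{\theta(u)}\,d\overline\xi(u)$, then
\[
\|C_\Phi^{*n}f\|^2=\sum_{j\geq-1}\lambda^{-jn}A_j[\xi],\qquad n\geq0.
\]
By subnormality, the left side is the moment sequence of a compactly supported positive measure on the line. Compactly supported complex measures on the line are determined by their moments, so each $A_j$ is a positive kernel.

Suppose that some $b_k\neq0$, and take the least such $k$. From (\ref{split}) with $\alpha=p$ and the formula $\partial_zK=(\overline w^2-1)/(z+\overline w)^2$, we find
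\[
A_k(u,v)=\frac{(2p)^{k+1}uv}{(u+v)^{k+2}}+\frac{(1-p^2)(2p)^{k-1}}{(u+v)^k}+\frac{b_ku^{-k}v^2+\overline{b_k}v^{-k}u^2}{(u+v)^2}.
\]
As $v\to\infty$, $A_k(v,v)\to0$ while $A_k(u,v)\to b_ku^{-k}\neq0$. This contradicts the Schwarz inequality. Hence $\theta(u)=u-p$.
\end{proof}

\section{\textsc{Cohyponormal Operators with Polynomial Symbols}}

\subsection{A Quadratic Symbol}

We apply the splitting (\ref{split}) with a different value of $\alpha$ to each of the three terms in (\ref{CS}). This leaves enough room to absorb the non-linear part of $\Phi$.

\begin{theorem}\label{quadratic}
Let $0<\eps\leq1/200$ and $\varphi(z)=\frac12(1+z)-\eps(1-z)^2$. Then $\varphi$ maps $\ID$ into itself, and $C_\varphi^*$ is hyponormal but not subnormal.
\end{theorem}

\begin{proof}
Put $\eta=8\eps\leq1/25$. By (\ref{cayley}),
\[
\Phi(w)=2w+1-\eta+h(w),\qquad h(w)=\frac{\eta^2}{2w+2+\eta}.
\]
We have $|h|\leq\eta^2$ on $\{\RE w>-1/2\}$. Thus $\Phi$ maps $\IH$ into itself, and $C_\Phi^*$ is not subnormal by Lemma \ref{rigid}.

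By Lemma \ref{rouche} with $r=\eta/2$, each $z\in\IH$ has a unique preimage $\Sigma(z)$ under $\Phi$ in $\{\RE w>-1/2\}$. The function $\Sigma$ is analytic, and $\Sigma(\Phi(z))=z$. The functions
\[
G_1=2\Sigma+1=z+\eta-h\circ\Sigma,\qquad G_2=\tfrac12\big(\Phi-\tfrac12\big)=z+\tfrac12\big(\tfrac12-\eta+h\big)
\]
satisfy the hypotheses of Lemma \ref{separation} with $\lambda=2$, and the kernel $Y$ of that lemma is $(\Sigma(z)+\overline{\Phi(w)})^{-1}$.

Write $\Sigma(z)=\frac12(z-1+\eta)+h_1(z)$ and $h_2=h$. Then
\[
h_1(z)=-\frac{h(\Sigma(z))}2=\frac{-\eta^2}{2\big(z+1+2\eta-h(\Sigma(z))\big)},
\]
so $|h_j(z)|\leq0.51\eta^2/|z+1|$ on $\IH$ for $j=1,2$. Let $\alpha=1-2\eta$, $m_1=h_1(\Sigma-\alpha)$, and $m_2=h_2(\Phi-\alpha)$. On $\IH$,
\begin{align*}
|\Sigma(z)-\alpha|&=\tfrac12|z-3+5\eta-h(\Sigma(z))|\leq\tfrac12(|z+3|+\eta^2)\leq1.51|z+1|,\\
|\Phi(z)-\alpha|&=|2z+\eta+h(z)|\leq2.01|z+1|.
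\end{align*}
Therefore
\begin{equation}\label{errors}
\|h_j\|_2\leq\eta^2/2,\qquad\|m_1\|_\infty+\|m_2\|_\infty+\|h_1\|_\infty\|h_2\|_\infty\leq2\eta^2.
\end{equation}
With $a_1=1-3\eta$ and $a_2=1-\frac32\eta$, identity (\ref{split2}) reads
\begin{align*}
X(z,w)={}&2\eta+h_1(z)+\overline{h_2(w)}+Y(z,w)\big((z+a_1)(\overline w+a_2)+4\eta-4\eta^2\big)\\
&-Y(z,w)\big(m_1(z)+\overline{m_2(w)}+h_1(z)\overline{h_2(w)}\big).
\end{align*}

Given $\xi_1$ and $\xi_2$, define non-negative numbers by
\[
A_j=|\xi_j(1)|,\quad B_j^2=\kappa[\xi_j],\quad N_j^2=\kappa[(z+a_j)\xi_j],\quad P_j^2=A_j^2+(2-3\eta)B_j^2.
\]
By Lemma \ref{separation}(iii), (\ref{basic}), (\ref{errors}), and the Schwarz inequality,
\begin{align*}
|X[\xi_1,\xi_2]|&\leq N_1N_2+2\eta A_1A_2+(4\eta-2\eta^2)B_1B_2+\tfrac12\eta^2(A_1B_2+B_1A_2)\\
&\leq N_1N_2+\eta\Big(\frac{4-2\eta}{2-3\eta}+\frac\eta2\Big)P_1P_2\leq N_1N_2+2.11\,\eta P_1P_2.
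\end{align*}
On the other hand, (\ref{split}) with $\alpha=a_j$ gives
\[
K[\xi_j]=N_j^2+(1-a_j)\big(A_j^2+(1+a_j)B_j^2\big)\geq N_j^2+(1-a_j)P_j^2.
\]
Since $\sqrt{(1-a_1)(1-a_2)}=3\eta/\sqrt2>2.12\,\eta$, the Schwarz inequality yields (\ref{CS}).
\end{proof}

\subsection{Perturbing the Linearizing Map}

To handle all powers of $C_\Phi^*$ together, we work in a coordinate in which $\Phi$ is a dilation. The main step is to bound one piece of the norm, the piece $|\xi(1)|$, by the others. An estimate of this kind for the Kriete--Trutt model was obtained by Quertermous \cite{Qu} from a three lines theorem. Here it comes from Lemma \ref{separation}.

\begin{proposition}\label{perturb}
Let $0<p<1$ and $\lambda_0>1$. For all sufficiently small $\eps>0$, the following holds. Suppose that $g$ is analytic on $\IH$ with
\begin{equation}\label{gsmall}
|g(u)|\leq\eps|u+1|^{-3/4},
\end{equation}
and let $\theta(u)=u-p+g(u)$. Then each $z\in\IH$ equals $\theta(u)$ for a unique $u=u(z)\in\IH$. For every $\lambda\geq\lambda_0$, the function $\Phi_\lambda(z)=\theta(\lambda u(z))$ is an analytic self-map of $\IH$, and $C_{\Phi_\lambda}^*$ is hyponormal.
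\end{proposition}

\begin{proof}
The constants implied by $\lesssim$, $\gtrsim$, and $\asymp$ in this proof depend only on $p$ and $\lambda_0$. Put
\[
\tau=\frac{p(\lambda-1)^2}{\lambda(\lambda+1)},\qquad d=\frac{2p(\lambda-1)}{\lambda+1}.
\]
Then $\tau_0\leq\tau<p$, where $\tau_0>0$ is the value of $\tau$ at $\lambda_0$. Assume that $\eps\leq\tau_0/4$. Lemma \ref{rouche} provides the analytic function $u=u(z)$. Since $u=z+p-g(u)$, we have $|u|\asymp|u+1|\asymp|z+1|$, and so $\|1/u\|_2\lesssim1$.

Let $\Phi=\Phi_\lambda$ and $\Sigma=\theta(u/\lambda)$, and define
\begin{align*}
G_1&=\lambda(\Sigma+d)=z+\lambda\tau-g(u)+\lambda g(u/\lambda),\\
G_2&=(\Phi-d)/\lambda=z+\tau-g(u)+g(\lambda u)/\lambda.
\end{align*}
With $\ell_1=\lambda$ and $\ell_2=1$, we have $|G_j-z-\ell_j\tau|\leq\ell_j\tau/2$. Hence
\begin{equation}\label{Gj}
\RE(G_j-z)\geq\ell_j\tau/2,\qquad|G_j|\asymp|u+\ell_j|,\qquad|G_j-u|\lesssim\ell_j.
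\end{equation}
In particular, $\Phi$ maps $\IH$ into itself. By uniqueness, $u(\Phi(z))=\lambda u(z)$, so $\Sigma(\Phi(z))=z$. Lemmas \ref{separation} and \ref{test} now apply, with $Y(z,w)=(\Sigma(z)+\overline{\Phi(w)})^{-1}$.

Fix $\xi_1,\xi_2$, and define $D_1,D_2,P\geq0$ and $Q_0$ by
\begin{gather*}
D_j^2=(\kappa-\kappa_j)[u\xi_j],\qquad P^2=\kappa_1[u\xi_1]+\kappa_2[u\xi_2]+2\RE Y[u\xi_1,u\xi_2],\\
Q_0=(1-p)|\xi_1(1)+\xi_2(1)|^2+P^2+D_1^2+D_2^2.
\end{gather*}

We first determine what $D_j$ controls. Let $\rho_j=(1+u/\ell_j)^{-3/4}$. Then $|\rho_2|\leq|\rho_1|\leq1$ and $|u\rho_j|\gtrsim|u+1|^{1/4}$. By Lemma \ref{separation}(i),
\begin{equation}\label{slack}
D_j^2\geq\tau\ell_j\,(\kappa\kappa_j)[u\xi_j].
\end{equation}
The function $F_j(\zeta)=(1+\zeta/\ell_j)^{-3/4}$ has $\|F_j\|_2^2\asymp\ell_j$. Thus $\ell_j\kappa_j$ dominates a fixed positive multiple of $F_j(G_j)\otimes F_j(G_j)$. Since $|\rho_j|\lesssim|F_j(G_j)|$ by (\ref{Gj}), it follows from (\ref{slack}) and (\ref{basic}) that $\kappa[u\rho_j\xi_j]\lesssim D_j^2$. Applying (\ref{basic}) to the measure $u\rho_j\xi_j$, we obtain, for analytic $f$,
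\begin{equation}\label{control}
|\xi_j(f)|\lesssim\|f/\rho_j\|_\infty D_j,\qquad\kappa[f\xi_j]^{1/2}\lesssim\|f/(u+1)^{1/4}\|_\infty D_j.
\end{equation}
Also, $\kappa$ dominates a fixed positive multiple of $u^{-1}\otimes u^{-1}$, so (\ref{slack}) gives
\begin{equation}\label{gain}
\kappa_1[\xi_1]^{1/2}\lesssim\lambda^{-1/2}D_1.
\end{equation}

Next we bound $\xi_1(1)$ and $\xi_2(1)$ separately. Lemma \ref{separation}(ii), with $F(\zeta)=(\zeta+1)^{-1}$, shows that
\[
\left|\xi_1\Big(\frac u{G_1+\lambda}\Big)+\frac1\lambda\,\xi_2\Big(\frac u{G_2+1/\lambda}\Big)\right|\leq P.
\]
By (\ref{Gj}), the function to which $\xi_j$ is applied differs from $1$ by at most a constant times $|1+u/\ell_j|^{-1}\leq|\rho_j|$. Hence (\ref{control}) gives $|\xi_1(1)+\xi_2(1)/\lambda|\lesssim Q_0^{1/2}$. We also have $|\xi_1(1)+\xi_2(1)|\lesssim Q_0^{1/2}$, because $p<1$. Since $\lambda\geq\lambda_0>1$,
\begin{equation}\label{constants}
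|\xi_1(1)|+|\xi_2(1)|\lesssim Q_0^{1/2}.
\end{equation}

Finally, we expand the form $Q$ of (\ref{Q}). Let $m=g\cdot(\theta-p)$, so that $|m(\zeta)|\leq4\eps|\zeta+1|^{1/4}$. By (\ref{split2}) with $\alpha=p$,
\begin{align*}
K(\theta(\zeta),\theta(\omega))={}&1-p+g(\zeta)+\overline{g(\omega)}\\
&+\frac{\zeta\overline\omega+1-p^2-m(\zeta)-\overline{m(\omega)}-g(\zeta)\overline{g(\omega)}}{\theta(\zeta)+\overline{\theta(\omega)}}.
\end{align*}
This is $K(z,w)$ when $(\zeta,\omega)=(u(z),u(w))$, and it is $X(z,w)$ when $(\zeta,\omega)=(u(z)/\lambda,\lambda u(w))$. The product $\zeta\overline\omega$ is the same in the two cases. Write $g_0,g_1,g_2$ for $g(u),g(u/\lambda),g(\lambda u)$, and define $m_0,m_1,m_2$ in the same way. Then
\begin{equation}\label{expand}
Q=Q_0+(1-p^2)\big(\kappa[\xi_1]+\kappa[\xi_2]+2\RE Y[\xi_1,\xi_2]\big)+E_1+E_2+2\RE E_3,
\end{equation}
where
\begin{align*}
E_j&=2\RE\big(\xi_j(g_0)\overline{\xi_j(1)}-\kappa[m_0\xi_j,\xi_j]\big)-\kappa[g_0\xi_j],\qquad j=1,2,\\
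E_3&=\xi_1(g_1)\overline{\xi_2(1)}+\xi_1(1)\overline{\xi_2(g_2)}-Y[g_1\xi_1,g_2\xi_2]-Y[m_1\xi_1,\xi_2]-Y[\xi_1,m_2\xi_2].
\end{align*}
The second term of (\ref{expand}) is non-negative by Lemma \ref{separation}(iii). We have
\[
|g_0|,|g_2|\leq\eps|\rho_2|,\qquad|g_1|\leq\eps|\rho_1|,\qquad|m_0|,|m_1|,\lambda^{-1/4}|m_2|\leq4\eps|u+1|^{1/4}.
\]
By (\ref{control}), (\ref{constants}), and Lemma \ref{separation}(iii), every term of $E_1$, $E_2$, and $E_3$ other than $Y[\xi_1,m_2\xi_2]$ has modulus $\lesssim\eps Q_0$. For that term, (\ref{gain}) gives
\[
|Y[\xi_1,m_2\xi_2]|\leq\kappa_1[\xi_1]^{1/2}\kappa[m_2\xi_2]^{1/2}\lesssim\eps\lambda^{-1/4}D_1D_2\leq\eps Q_0.
\]
Thus $Q\geq(1-M\eps)Q_0$, where $M$ depends only on $p$ and $\lambda_0$. The result follows from Lemma \ref{test}.
\end{proof}

We can restate the hypothesis in terms of the symbol itself.

\begin{corollary}\label{open}
Let $0<p<q<1$ and $\lambda>1$. There is a $\delta>0$ with the following property. If $h$ is analytic on $\Pi=\{\RE w>-q\}$ and $|h(w)|\leq\delta|w+1|^{-3/4}$ there, then
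\[
\Phi(w)=\lambda w+(\lambda-1)p+h(w)
\]
maps $\IH$ into itself, and every power of $C_\Phi^*$ is hyponormal.
\end{corollary}

\begin{proof}
Choose $\eps<(q-p)/2$ as in Proposition \ref{perturb}, with $\lambda_0=\lambda$. The analytic functions on $\IH$ that satisfy (\ref{gsmall}) form a complete metric space $\mathcal B$ in the supremum metric. For $g\in\mathcal B$, put
\[
(\Gamma g)(u)=\lambda^{-1}\big(g(\lambda u)-h(u-p+g(u))\big).
\]
The point $w=u-p+g(u)$ satisfies $|w+1|\geq\frac12(1-p)|u+1|$. It lies in the half-plane $\RE w>-(p+q)/2$, on which Cauchy's estimate bounds $|h'|$ by a constant times $\delta$. Hence there is an $M=M(p,q)$ such that
\[
|\Gamma g(u)|\leq\frac{\eps+M\delta}\lambda|u+1|^{-3/4},\qquad\|\Gamma g-\Gamma\tilde g\|_\infty\leq\frac{1+M\delta}\lambda\|g-\tilde g\|_\infty.
\]
For small $\delta$, the map $\Gamma$ is a strict contraction of $\mathcal B$. Its fixed point $g$ gives a function $\theta(u)=u-p+g(u)$ with $\Phi(\theta(u))=\theta(\lambda u)$. The $k$th iterate of $\Phi$ on $\IH$ is therefore the map $\Phi_{\lambda^k}$ of Proposition \ref{perturb}.
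\end{proof}

The choice $h(w)=\delta(w+1)^{-3/4}$ shows that the error in (\ref{jet}) need not be $O(|1-z|^3)$.

\subsection{Prescribing the Taylor Coefficients}

We now have everything that is needed for the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Lemma \ref{hyperbolic} and Proposition \ref{second}, since conjugation by a rotation gives a unitarily equivalent operator.

For (b), let $\lambda=1/s$, and define $p\in(0,1)$ by $(\lambda-1)(1-p)=2t\lambda^2$. Choose $q\in(p,1)$ with $\lambda(q-p)<1-p$, and let $\Pi$ and $\delta$ be as in Corollary \ref{open}. We use the variables $W=w+1$ and $x=1-z=2/W$. The function
\[
\Psi_0=\lambda W-2t\lambda^2=\lambda w+(\lambda-1)p+1
\]
has real part at least $1-p-\lambda(q-p)>0$ on $\overline\Pi$. Let $\psi_0(x)=sx+tx^2+\sum_{k=3}^nc_kx^k$. Near $W=\infty$,
\[
2/\psi_0=\Psi_0+f(W)+O(|W|^{-n}),
\]
where $f$ is a polynomial in $1/W$ with no constant term. For $R>0$, put
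\[
h_R=f(W)\big(1-(1+W/R)^{-n}\big).
\]
On $\overline\Pi$, the function $Wf(W)$ is bounded, and the second factor has modulus at most $\min\{2,n|W|/R\}\leq2n|W/R|^{1/4}$. Hence $\sup_{\overline\Pi}|W|^{3/4}|h_R|\to0$ as $R\to\infty$. Fix $R$ so large that $|h_R|\leq\frac12\delta|W|^{-3/4}$ and $\RE(\Psi_0+h_R)>0$ on $\overline\Pi$.

In the variable $x$, the set $\overline\Pi\cup\{\infty\}$ is a closed disk $\Delta$. The function $\psi_1=2/(\Psi_0+h_R)$ is rational, and $\psi_1/x$ has no zeros or poles on $\Delta$. Since $h_R-f=O(|W|^{-n})$, we can write $\psi_1=\psi_0+x^{n+1}r_1$ with $r_1$ analytic near $\Delta$. Choose a polynomial $r$ uniformly close to $r_1$ on $\Delta$, and let $\psi=\psi_0+x^{n+1}r$. Then
\[
\left|\frac2\psi-\frac2{\psi_1}\right|=\frac{2|x|^{n-1}|r-r_1|}{|\psi/x|\,|\psi_1/x|}\leq\frac\delta2|W|^{-3/4}
\]
on $\Pi$, provided the approximation is close enough.

Let $\varphi(z)=1-\psi(1-z)$. This polynomial has the required expansion. By (\ref{cayley}), $\Phi=2/\psi-1$, so Corollary \ref{open} shows that $\varphi$ is a self-map of $\ID$ and that every power of $C_\varphi^*$ is hyponormal. Since $t\neq0$, the degree of $\varphi$ is at least two. Thus $\Phi$ is not affine, and $C_\varphi^*$ is not subnormal by Lemma \ref{rigid}.
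\end{proof}

\section{\textsc{Must the Square Be Cohyponormal?}}

We turn to the value $t=s(1-s)/2$, for which the map (\ref{CKmaps}) is an automorphism. Here $p=0$, and the estimates of Section 4 degenerate. We use an explicit linearizing map instead.

For $a>0$, the function $\theta(u)=a(u-1/u)$ maps $\Omega=\{u\in\IH:|u|>1\}$ conformally onto $\IH$. For $\lambda>1$, define functions on $\IH$ by
\[
\Phi(\theta(u))=\theta(\lambda u),\qquad\Sigma(\theta(u))=\theta(u/\lambda),\qquad u\in\Omega.
\]
Then $\Phi$ is a self-map of $\IH$ and $\Sigma(\Phi(z))=z$. Since $\Phi(w)=\lambda w+O(1/w)$, the corresponding $\varphi$ satisfies (\ref{jet}) with $s=1/\lambda$ and $t=s(1-s)/2$.

\begin{theorem}\label{endpoint}
Let $\lambda>1$. If $a$ is sufficiently small, then $C_\Phi^*$ is hyponormal, but only finitely many of its powers are hyponormal. In particular, $C_\Phi^*$ is not subnormal.
\end{theorem}

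\begin{proof}
Let $\zeta,\omega\in\IH$ with $|\zeta\omega|>1$, and put $\sigma=\zeta+\overline\omega$, $\gamma=\zeta\overline\omega$, and $S=(1-1/\gamma)^{-1}$. Then
\[
\theta(\zeta)+\overline{\theta(\omega)}=a\sigma/S\neq0,\qquad\theta(\zeta)\overline{\theta(\omega)}=a^2(\gamma+2+\gamma^{-1}-\sigma^2/\gamma).
\]
Thus Lemma \ref{test} applies, and (\ref{split}) with $\alpha=0$ gives
\begin{equation}\label{jouk}
aK(\theta(\zeta),\theta(\omega))=a+\frac S\sigma\big(1+a^2(\gamma+2+\gamma^{-1})\big)-a^2\frac{S\sigma}\gamma.
\end{equation}

Consider the set of pairs $(u,c)$ with $u\in\Omega$ and $c\in\{\lambda^{-1/2},\lambda^{1/2}\}$. Inequality (\ref{Q}) says that
\[
\mathbf K\big((u,c),(v,c')\big)=K\big(\theta(uc/c'),\theta(vc'/c)\big)
\]
is a positive kernel on this set. Put $U=c^2u$ and $V=c'^2v$. We now have $\gamma=u\overline v$ and $\sigma=(U+\overline V)/(cc')$. The kernels $S=\sum_{n\geq0}\gamma^{-n}$ and $J=S/(U+\overline V)$ are positive, and (\ref{jouk}) becomes
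\begin{equation}\label{block}
\frac a{cc'}\mathbf K=\frac a{cc'}+J+a^2(\gamma+2+\gamma^{-1})J-a^2S\Big(\frac1U+\frac1{\overline V}\Big).
\end{equation}
We must dominate the last term by the others.

Let $\mathcal F$ be the space of finite sums $\sum_{n\geq0}u^{-n}F_n(U)$ with $F_n\in H^2(\IH)$. Note that $\mathcal F\subseteq u\mathcal F$, and that both spaces are invariant under multiplication by $(U+1)^{-1}$. Since $\gamma^{-n}S\preceq S$, the kernel $S\cdot(f\otimes f)$ is dominated by a multiple of $J$ when $f\in\mathcal F$, and by a multiple of $\gamma J$ when $f\in u\mathcal F$.

Let $\Lambda=\lambda+1/\lambda$. The relation $c^2+c^{-2}=\Lambda$ gives $1/U=\Lambda u^{-1}-Uu^{-2}$. Therefore
\begin{gather*}
\frac1U=\frac{U+2+\Lambda u^{-1}-Uu^{-2}}{(U+1)^2}\in\mathcal F,\\
c^{-2}=\frac uU\in u\mathcal F,\qquad\frac1u=\frac{u^{-1}+\Lambda-c^{-2}}{U+1}\in u\mathcal F.
\end{gather*}
We also have $S=1+S\cdot(u^{-1}\otimes u^{-1})$ and $1=(\lambda^{1/2}+\lambda^{-1/2})c^{-1}-c^{-2}$. It follows that there is an $M\geq1$, depending only on $\lambda$, such that
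\[
\frac S{U\overline V}\preceq MJ,\qquad S\preceq M\Big(\frac1{cc'}+\gamma J\Big).
\]
Hence
\[
S\Big(\frac1U+\frac1{\overline V}\Big)\preceq\frac SM+\frac{MS}{U\overline V}\preceq\frac1{cc'}+\gamma J+M^2J.
\]
If $a\leq1/M$, then (\ref{block}) is positive, and $C_\Phi^*$ is hyponormal.

The $n$th iterate of $\Phi$ is obtained by replacing $\lambda$ with $\lambda^n$. Fix a real $u>1$. If $C_\Phi^{*n}$ is hyponormal, then (\ref{CS}) for a point mass at $\theta(u)$ gives
\begin{equation}\label{fail}
|K(\theta(\lambda^{-n}u),\theta(\lambda^nu))|\leq K(\theta(u),\theta(u)).
\end{equation}
In (\ref{jouk}), $\gamma=u^2$ is now fixed while $\sigma=(\lambda^n+\lambda^{-n})u\to\infty$. The left side of (\ref{fail}) therefore tends to infinity, and (\ref{fail}) fails for all large $n$. Since powers of a subnormal operator are subnormal, $C_\Phi^*$ is not subnormal.
\end{proof}

Cowen \cite{C92} used products of kernels to carry cosubnormality from the Hardy space to other spaces. The same device applies here. Let $A^2_m$ denote the Bergman space on $\ID$ with weight $(1-|z|^2)^m$.

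\begin{corollary}
On $H^2(\ID)$, and on $A^2_m$ for each $m=0,1,2,\ldots$, there is a cohyponormal composition operator whose square is not cohyponormal.
\end{corollary}

\begin{proof}
On $\IH$, these spaces have kernels that are constant multiples of $K^N$, where $N=1$ or $N=m+2$. Lemma \ref{test} holds for them, with the same proof, when $K$ and $X$ are replaced by $K^N$ and $X^N$. Let $\Phi$ be as in Theorem \ref{endpoint}. Since $\mathbf K^N$ is positive, $C_\Phi$ is cohyponormal on the space with kernel $K^N$. Cohyponormality of $C_\Phi^n$ on this space still implies (\ref{fail}). Hence there is a largest $n\geq1$ for which $C_\Phi^n$ is cohyponormal, and the composition operator $C_\Phi^n$ has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, \emph{Theory of reproducing kernels}, Trans. Amer. Math. Soc. \textbf{68} (1950), 337--404.

\bibitem{BR} E. L. Basor and D. Q. Retsek, \emph{Extremal non-compactness of composition operators with linear fractional symbol}, J. Math. Anal. Appl. \textbf{322} (2006), 749--763.

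\bibitem{BFHS} P. S. Bourdon, E. E. Fry, C. Hammond, and C. H. Spofford, \emph{Norms of linear-fractional composition operators}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2459--2480.

\bibitem{BT} P. S. Bourdon and D. Thompson, \emph{Posinormal composition operators on $H^2$}, arXiv:2202.01853.

\bibitem{C83} C. C. Cowen, \emph{Composition operators on $H^2$}, J. Operator Theory \textbf{9} (1983), 77--106.

\bibitem{C84} C. C. Cowen, \emph{Subnormality of the Ces\`aro operator and a semigroup of composition operators}, Indiana Univ. Math. J. \textbf{33} (1984), 305--318.

\bibitem{C88} C. C. Cowen, \emph{Linear fractional composition operators on $H^2$}, Integral Equations Operator Theory \textbf{11} (1988), 151--160.

\bibitem{C92} C. C. Cowen, \emph{Transferring subnormality of adjoint composition operators}, Integral Equations Operator Theory \textbf{15} (1992), 167--171.

\bibitem{CJK} C. C. Cowen, S. Jung, and E. Ko, \emph{Normal and cohyponormal weighted composition operators on $H^2$}, Oper. Theory Adv. Appl. \textbf{240} (2014), 69--85.

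\bibitem{CK} C. C. Cowen and T. L. Kriete, \emph{Subnormality and composition operators on $H^2$}, J. Funct. Anal. \textbf{81} (1988), 298--319.

\bibitem{CM} C. C. Cowen and B. D. MacCluer, \emph{Composition Operators on Spaces of Analytic Functions}, CRC Press, Boca Raton, 1995.

\bibitem{De} K. W. Dennis, \emph{Co-hyponormality of composition operators on the Hardy space}, Acta Sci. Math. (Szeged) \textbf{68} (2002), no. 1--2.

\bibitem{Do} R. G. Douglas, \emph{On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. \textbf{17} (1966), 413--415.

\bibitem{EJ} S. Elliott and M. T. Jury, \emph{Composition operators on Hardy spaces of a half-plane}, Bull. Lond. Math. Soc. \textbf{44} (2012), 489--495.

\bibitem{KT} T. L. Kriete and D. Trutt, \emph{The Ces\`aro operator in $\ell^2$ is subnormal}, Amer. J. Math. \textbf{93} (1971), 215--225.

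\bibitem{Qu} K. S. Quertermous, \emph{A semigroup composition C$^*$-algebra}, J. Operator Theory \textbf{67} (2012), 581--604.

\end{thebibliography}

\end{document}
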